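\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof that Dense Graphs have Small Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large average degree forces a large complete minor, and Fiorini, Joret, Theis and Wood showed that such a minor can be found on logarithmically many vertices. We give a one-page proof of their theorem, with a slightly better degree bound and an explicit size bound: for $0<\eps\leq\frac12$, an $n$-vertex graph with average degree at least $2^{t-1}-2+\eps$ has a $K_t$-model on at most $\frac{5}{\eps}\,t\,2^{t-1}\log n$ vertices. The proof is a breadth-first search that postpones any vertex with many neighbours on the frontier. We then deduce, without expanders, Montgomery's version of the theorem with the optimal average degree.
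\end{abstract}

\maketitle

\section{Introduction}

Graphs\footnote{All graphs are finite and simple. We write $|G|$ for the number of vertices of $G$ and $\|G\|$ for the number of edges. Logarithms have base $2$.} that exclude a complete minor are sparse. Let $c(t)$ be the supremum of the average degrees of the graphs with no $K_t$-minor. Mader~\cite{Mader} showed that $c(t)\leq 2^{t-2}$. The true order of growth, $t\sqrt{\log t}$, was found by Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}.

These results do not say how much of the graph the minor occupies. A \emph{$K_t$-model} in $G$ is a family of $t$ disjoint connected subgraphs, its \emph{branch sets}, every two of which are joined by an edge. Fiorini, Joret, Theis and Wood~\cite[Theorems~1.1 and~4.3]{FJTW} proved that average degree $2^{t-1}+\eps$ forces a $K_t$-model on at most $h(t,\eps)\cdot\log|G|$ vertices, for some function $h$. The purpose of this paper is to give a simpler proof of their theorem, in the following explicit form.

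\begin{theorem}\label{th:Main}
Let $t\geq2$. If a graph $G$ has average degree at least $2^{t-1}$, then $G$ has a $K_t$-model on at most $5t\,2^t\log|G|$ vertices.
\end{theorem}

For $t\geq3$ the logarithm cannot be avoided, because there are graphs with any fixed average degree and logarithmic girth~\cite{Chandran}.

The proof in~\cite{FJTW} finds a dense subgraph of small diameter, and then a dense subgraph within two consecutive breadth-first layers. Only one of these layers touches the ball that supplies the next branch set, so the induction must ensure that every branch set has at least two vertices. This gives the bound $2^t+\eps$. The step to $2^{t-1}+\eps$ uses a separate theorem on $K_4$-models and a lemma with seven cases.

We instead change the search, so that the dense subgraph lies entirely in the neighbourhood of a set of small radius (Lemma~\ref{lem:Search}). A plain induction on $t$ then finishes the proof. The whole argument is in Section~\ref{sec:Small} and uses no outside results. It needs only average degree $2^{t-1}-2+\eps$; see Theorem~\ref{th:Kt}.

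It was shown in~\cite{FJTW} that average degree $c(t)+\eps$ suffices for $t\leq4$, where $c(3)=2$ and $c(4)=4$, and it was asked whether this holds for all $t$. Shapira and Sudakov~\cite{SS} proved it up to a factor of $\log\log|G|$ in the size of the model, and Montgomery~\cite{Montgomery} removed this factor.

\begin{theorem}[Montgomery]\label{th:Optimal}
For every $t\geq2$ and $\eps>0$ there is a constant $h$ such that each graph $G$ with average degree at least $c(t)+\eps$ has a $K_t$-model on at most $h\log|G|$ vertices.
\end{theorem}

Both~\cite{SS} and~\cite{Montgomery} extract a sublinear expander and build the model inside it. In Section~\ref{sec:Optimal} we show that Theorem~\ref{th:Optimal} follows from Theorem~\ref{th:Main} by elementary counting, although with a much larger constant $h$. In particular, this recovers the bound $4+\eps$ for $K_4$-models.

We end the introduction by listing the earlier ideas that we use. Everything we need from them is proved below.

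\begin{itemize}
\item Growing a connected set by absorbing vertices with few neighbours in its neighbourhood is Mader's method~\cite{Mader}; see~\cite[Theorem~16]{IW} for a modern account. Gir\~ao, Norin, Tamitegama and Tan~\cite[Section~3.1]{GNTT} give a more efficient variant, which, like our proof, counts the edges meeting the set in a minimal dense graph. These arguments do not bound the radius of the set.

\item Stopping a search when its growth slows down is the ball-growing argument of Kostochka and Pyber~\cite{KP} and of~\cite[Lemma~3.1]{FJTW}. Our observation is that Mader's process, when run in rounds, grows exponentially until its neighbourhood is dense.

\item In Section~\ref{sec:Optimal}, Lemma~\ref{lem:Lift} is a routine step that also occurs in the proof of~\cite[Theorem~4.4]{FJTW}. Lemma~\ref{lem:Partition} is the star-contraction method of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW}, and Lemma~\ref{lem:Types} is the neighbourhood count of Gajarsk\'y et al.~\cite[Section~4]{Gajarsky}. Related alternatives between a denser minor and a small dense subgraph appear in~\cite{NPS,WY}. There the subgraph may lose a constant factor or more in average degree, while we can afford to lose only $\eps$.
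\end{itemize}

\section{Definitions and Notations}

Let $X$ be a set of vertices in a graph $G$. We write $G[X]$ for the subgraph induced by $X$, and $i(X)$ for the number of edges with at least one end in $X$. The set $N(X)$ consists of the vertices outside $X$ that have a neighbour in $X$, and $N[X]:=X\cup N(X)$.

A graph has \emph{radius at most $r$} if some vertex, called a \emph{centre}, is within distance $r$ of every vertex. The radius of a set $X$ is that of $G[X]$. Whenever we refer to the average degree of a graph, the graph is non-empty.

\section{Small $K_t$-Models}\label{sec:Small}

We want a set of small radius whose neighbourhood is dense. A ball will not do, since in a bipartite graph the neighbourhood of a ball spans no edges. The remedy is to leave a vertex unexplored while it has many neighbours on the frontier.

\begin{lemma}\label{lem:Search}
Let $d\geq1$ be an integer and let $\eps\in(0,\frac12]$. If $G$ has average degree at least $2d+\eps$, then there is a set $X\subseteq V(G)$ of radius at most $\frac{5d}{\eps}\log|G|$ such that some subgraph of $G[N(X)]$ has average degree at least $d-\frac12$.
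\end{lemma}

\begin{proof}
Replace $G$ by a minimal subgraph with average degree at least $2d+\eps$. Then every non-empty set $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq:Lower}
i(X)=\|G\|-\|G-X\|\geq\bigl(d+\tfrac{\eps}{2}\bigr)|X|.
\end{equation}

Start with any single vertex as $X$, and enlarge $X$ in rounds. At the start of a round, set $Y:=N(X)$. Then, \emph{while some vertex $u\in Y\setminus X$ has fewer than $d$ neighbours in $N(X)$, add $u$ to $X$.} Here $Y$ stays fixed during the round, and $N(X)$ is updated after each addition. After $k$ rounds, $X$ has radius at most $k$.

At all times,
\begin{equation}\label{eq:Upper}
i(X)\leq d\,|X|+|N(X)|.
\end{equation}
Indeed, this holds at the start. If we add a vertex $u$ with $q$ neighbours outside $N[X]$, then the left side increases by at most $d-1+q$, and the right side increases by exactly $d-1+q$. By \eqref{eq:Lower} and \eqref{eq:Upper} we have $|N(X)|\geq\frac{\eps}{2}|X|$, and hence
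\begin{equation}\label{eq:Frontier}
|N(X)|\geq\tfrac{\eps}{2+\eps}\,|N[X]|\geq\tfrac{2\eps}{5}\,|N[X]|>0.
\end{equation}

Stop as soon as a round ends with $G[N(X)]$ having average degree at least $d-\frac12$. Consider the end of a round at which we do not stop. Each vertex of $N(X)\cap Y$ has at least $d$ neighbours in $N(X)$, so $d\,|N(X)\cap Y|<(d-\frac12)|N(X)|$. By \eqref{eq:Frontier},
\[
|N(X)\setminus Y|>\tfrac{1}{2d}\,|N(X)|\geq\tfrac{\eps}{5d}\,|N[X]|.
\]
The vertices of $N(X)\setminus Y$ all entered $N[X]$ during this round, and no vertex ever leaves $N[X]$. So the round multiplied $|N[X]|$ by at least $1+\frac{\eps}{5d}\geq2^{\eps/(5d)}$. Initially $|N[X]|\geq2$, by \eqref{eq:Frontier}. Thus, if round $k$ takes place, then
\[
|G|\geq2\cdot2^{(k-1)\eps/(5d)}\geq2^{k\eps/(5d)}.
\]
Therefore we stop after at most $\frac{5d}{\eps}\log|G|$ rounds.
\end{proof}

Taking $\eps=\frac12$ in the next result gives Theorem~\ref{th:Main}.

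\begin{theorem}\label{th:Kt}
Let $t\geq2$ and $\eps\in(0,\frac12]$. If $G$ has average degree at least $2^{t-1}-2+\eps$, then $G$ has a $K_t$-model on at most $\frac{5}{\eps}\,t\,2^{t-1}\log|G|$ vertices.
\end{theorem}

\begin{proof}
Let $\ell:=\frac5\eps\log|G|$; note that $\ell\geq1$. We use induction on $t$. For $t=2$, take the two ends of an edge.

For $t\geq3$, apply Lemma~\ref{lem:Search} with $d:=2^{t-2}-1$. We obtain a set $X$ of radius at most $d\ell$, and a subgraph of $G[N(X)]$ with average degree at least $d-\frac12\geq2^{t-2}-2+\eps$. By induction, this subgraph has a $K_{t-1}$-model on at most $(t-1)2^{t-2}\ell$ vertices.

For each of its branch sets choose a neighbour in $X$, and join these neighbours to a fixed centre of $X$ by shortest paths in $G[X]$. The union of the paths is a $t$-th branch set, and it has at most $1+(t-1)d\ell\leq(t-1)2^{t-2}\ell$ vertices. The resulting $K_t$-model has at most $(t-1)2^{t-1}\ell$ vertices.
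\end{proof}

\section{Optimal Average Degree}\label{sec:Optimal}

We now derive Theorem~\ref{th:Optimal} from Theorem~\ref{th:Main}. If contracting sets of bounded radius can raise the average degree to $2^{t-1}$, then Theorem~\ref{th:Main} applies to the contracted graph. Otherwise we find a subgraph that has a $K_t$-minor and no long path.

A graph $H$ is an \emph{$r$-shallow minor} of $G$ if there are disjoint subgraphs $B_x$ of $G$, one for each $x\in V(H)$ and each of radius at most $r$, such that an edge joins $B_x$ and $B_y$ whenever $xy\in E(H)$; see~\cite{PRS}.

\begin{lemma}\label{lem:Lift}
If an $r$-shallow minor $H$ of $G$ has a $K_t$-model on $m$ vertices, then $G$ has a $K_t$-model on at most $m+2r(m+t^2)$ vertices.
\end{lemma}

\begin{proof}
Choose a spanning tree of each branch set of the model, and one edge between every two branch sets. This selects at most $m+t^2$ edges of $H$. Fix a centre of each $B_x$. For each selected edge $xy$, take an edge of $G$ between $B_x$ and $B_y$, and join its ends to the two centres by paths of length at most $r$ in $B_x$ and $B_y$. Now replace each vertex $x$ of the model by the centre of $B_x$ together with the paths chosen in $B_x$.
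\end{proof}

For a positive integer $a$, call $G$ \emph{$(a,r)$-sparse} if every $r$-shallow minor $H$ of $G$ has average degree less than $a$. This property passes to subgraphs of $G$. Subgraphs of $H$ are also $r$-shallow minors of $G$, so repeatedly deleting a vertex of minimum degree shows that
\begin{equation}\label{eq:Order}
\text{$V(H)$ has an ordering in which each vertex has at most $a-1$ later neighbours.}
\end{equation}
Given a partition of $V(G)$, an edge is \emph{crossing} if its ends lie in different parts.

\begin{lemma}\label{lem:Partition}
Let $k\geq0$ be an integer and let $G$ be $(a,3^k)$-sparse. Then $V(G)$ has a partition into sets of radius at most $\frac12(3^k-1)$ with at most $(1-\frac1{2a})^k\|G\|$ crossing edges.
\end{lemma}

\begin{proof}
For $k=0$, use singletons. For $k\geq1$, take the partition given by induction, whose parts have radius at most $r:=\frac12(3^{k-1}-1)$. Let $H$ be the graph obtained by contracting each part.

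By \eqref{eq:Order}, we can colour $E(H)$ with $a$ colours so that the edges from any vertex to its later neighbours have distinct colours. Each colour class is a forest. Each forest is the union of two star forests: root its components and split the edges by the parity of their depth. Every crossing edge of $G$ corresponds to an edge of $H$, so one of these $2a$ star forests accounts for at least a $\frac1{2a}$ fraction of the crossing edges. Merge the parts in each of its stars. These edges are no longer crossing, and the new parts have radius at most $3r+1=\frac12(3^k-1)$.
\end{proof}

\begin{lemma}\label{lem:Types}
Let $G$ be $(a,2r+1)$-sparse and let $Z\subseteq V(G)$. Let $P_1,\dots,P_s$ be disjoint subsets of $V(G)\setminus Z$, each of radius at most $r$, such that the sets $S_j:=N(P_j)\cap Z$ are distinct and non-empty. Then $\sum_j|S_j|\leq a2^a|Z|$.
\end{lemma}

\begin{proof}
Build a graph $F$ on $Z$, starting with no edges. For $j=1,\dots,s$ in turn, if $S_j$ is not yet a clique of $F$, then choose two non-adjacent vertices $x,y\in S_j$, add the edge $xy$ to $F$, and assign $P_j$ to $x$.

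A vertex of $Z$ together with the sets assigned to it has radius at most $2r+1$. So $F$ is a $(2r+1)$-shallow minor of $G$. It therefore has at most $\frac a2|Z|$ edges and, by \eqref{eq:Order}, at most $2^{a-1}|Z|$ non-empty cliques. Each $S_j$ either created an edge of $F$ or is a clique of $F$. Hence $s\leq(\frac a2+2^{a-1})|Z|\leq2^a|Z|$.

The bipartite graph on $\{1,\dots,s\}$ and $Z$ that joins each $j$ to $S_j$ is an $r$-shallow minor of $G$. Counting its edges gives $\sum_j|S_j|\leq\frac a2(s+|Z|)\leq a2^a|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Optimal}]
Let $n:=|G|$ and $a:=2^{t-1}$. Choose integers $k\geq0$ and $\Delta\geq a$, depending only on $t$ and $\eps$, such that
\[
a\Bigl(1-\frac1{2a}\Bigr)^k\leq\frac\eps2
\qquad\text{and}\qquad
\frac{a^2(1+a2^a)}{\Delta}<\frac\eps2.
\]
If some $3^k$-shallow minor of $G$ has average degree at least $a$, then we are done by Theorem~\ref{th:Main} and Lemma~\ref{lem:Lift}. So assume that $G$ is $(a,3^k)$-sparse. In particular, $2\|G\|<an$, and so $c(t)<a$.

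Let $Z$ be the set of vertices of degree greater than $\Delta$. Then $|Z|\leq an/\Delta$. By Lemma~\ref{lem:Partition}, the vertices of $G-Z$ can be partitioned into sets of radius at most $r:=\frac12(3^k-1)$, with at most $\eps n/4$ crossing edges. Define the \emph{type} of a part $P$ to be $N(P)\cap Z$. For each type $S$ that occurs, let $G_S$ be the subgraph formed by the vertices of $S$, the graphs $G[P]$ for all parts $P$ of type $S$, and the edges between these parts and $S$. Applying Lemma~\ref{lem:Types} to one part of each non-empty type gives
\[
\sum_S|G_S|\leq n+a2^a|Z|.
\]

Every edge of $G$ lies in $G[Z]$, is a crossing edge of $G-Z$, or lies in some $G_S$. If no $G_S$ had a $K_t$-minor, then we would have
\begin{align*}
2\|G\|&\leq a|Z|+\frac{\eps n}{2}+c(t)\bigl(n+a2^a|Z|\bigr)\\
&\leq\Bigl(c(t)+\frac\eps2+\frac{a^2(1+a2^a)}{\Delta}\Bigr)n<\bigl(c(t)+\eps\bigr)n,
\end{align*}
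contrary to the hypothesis. So some $G_S$ has a $K_t$-model.

Each part has at most $M:=\Delta^{r+1}$ vertices, and thus $|S|\leq\Delta M$. Deleting $S$ from a path in $G_S$ leaves at most $|S|+1$ subpaths, each within a single part. So every path in $G_S$ has at most $L:=(\Delta M+1)(M+1)$ vertices, and every branch set of the model has radius at most $L$. That is, $K_t$ is an $L$-shallow minor of $G$. By Lemma~\ref{lem:Lift}, $G$ has a $K_t$-model on at most $t+2L(t+t^2)$ vertices. This number depends only on $t$ and $\eps$, and $\log n\geq1$, so the theorem follows.
\end{proof}

\section{Open Problems}

Our proof of Theorem~\ref{th:Optimal} gives a poor constant: the factor $3^k$ alone is doubly exponential in $t$. For large $|G|$, the proof in~\cite{Montgomery} gives a coefficient of $\log|G|$ that is polynomial in $t$ and $1/\eps$. Can such a bound be obtained by an argument as direct as that of Section~\ref{sec:Small}?

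If the whole set $X$ is kept as a branch set in the proof of Theorem~\ref{th:Kt}, then every vertex of each branch set has a neighbour in all the branch sets found before it. The model is thus \emph{dominating} in the sense of Illingworth and Wood~\cite{IW}, and its branch sets have radius $O_t(\log|G|)$. Average degree $Ct(\log t)^2$ forces a dominating $K_t$-model, for some constant $C$~\cite{GNTT}. Does an average degree of this order force one whose branch sets have logarithmic radius?

\begin{thebibliography}{99}

\bibitem{Chandran}
L.~S. Chandran. A high girth graph construction. \emph{SIAM J. Discrete Math.} 16:366--370, 2003.

\bibitem{CHW}
A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak. Fast distributed approximations in planar graphs. In \emph{Distributed Computing (DISC 2008)}, Lecture Notes in Comput. Sci. 5218, pp.~78--92. Springer, 2008.

\bibitem{FJTW}
S.~Fiorini, G.~Joret, D.~O. Theis, and D.~R. Wood. Small minors in dense graphs. \emph{European J. Combin.} 33:1226--1245, 2012. arXiv:1005.0895.

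\bibitem{Gajarsky}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, S.~Ordyniak, F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar. Kernelization using structural parameters on sparse graph classes. arXiv:1302.6863, 2013.

\bibitem{GNTT}
A.~Gir\~ao, S.~Norin, Y.~Tamitegama, and J.~Tan. Two relaxations of the dominating Hadwiger's conjecture. arXiv:2608.12126, 2026.

\bibitem{IW}
F.~Illingworth and D.~R. Wood. Dominating $K_t$-models. arXiv:2405.14299, 2024.

\bibitem{Kostochka}
A.~V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4:307--316, 1984.

\bibitem{KP}
A.~V. Kostochka and L.~Pyber. Small topological complete subgraphs of ``dense'' graphs. \emph{Combinatorica} 8:83--86, 1988.

\bibitem{Mader}
W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174:265--268, 1967.

\bibitem{Montgomery}
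R.~Montgomery. Logarithmically small minors and topological minors. \emph{J. London Math. Soc.} 91:71--88, 2015. arXiv:1309.7886.

\bibitem{NPS}
S.~Norin, L.~Postle, and Z.-X. Song. Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor. arXiv:1910.09378, 2019.

\bibitem{PRS}
S.~Plotkin, S.~Rao, and W.~D. Smith. Shallow excluded minors and improved graph decompositions. In \emph{Proc. 5th ACM--SIAM Symposium on Discrete Algorithms}, pp.~462--470, 1994.

\bibitem{SS}
A.~Shapira and B.~Sudakov. Small complete minors above the extremal edge density. \emph{Combinatorica} 35:75--94, 2015. arXiv:1208.3568.

\bibitem{Thomason}
A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95:261--265, 1984.

\bibitem{WY}
X.~Wang and D.~Yang. Embedding dense minors via crux. arXiv:2610.39957, 2026.

\end{thebibliography}

\end{document}
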